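\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Inverse Scattering with Periodic Backgrounds]{Inverse Scattering with Periodic, Steplike and Quasi-Periodic Backgrounds: Uniqueness in Higher Dimensions}
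\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in every dimension $d\ge2$ the scattering operator at high energies determines an arbitrary short-range perturbation of a smooth periodic Schr\"odinger operator. For a smooth junction of two different crystals, the transmission operator alone determines the potential unless the variables separate in a slab, and this exception does occur. We also give a reconstruction formula for summable perturbations of generic quasi-periodic backgrounds and, for $d=2,3$, of all locally square integrable periodic backgrounds. Neither a finite first moment nor bound state data are needed.
\end{abstract}

\maketitle

\section{Introduction}

We study the inverse scattering problem for the Schr\"odinger operator
\[
H=-\Delta+Q(x),\qquad x=(x_1,x')\in\R\times\R^{d-1},\quad d\ge2,
\]
in $L^2(\R^d)$, with a real potential which does not decay. In the principal case $Q$ approaches, as $x_1\to\pm\infty$, the potentials of two background operators
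\[
H^\pm=-\Delta+V_\pm(x),
\]
where $V_\pm$ are real, smooth and periodic. The two period lattices are arbitrary. They need not be commensurate with each other or with the hyperplane $x_1=0$. By the Bethe--Sommerfeld property \cite{Pa}, both backgrounds have only finitely many spectral gaps.

\begin{dfn}
A real $Q\in L^\infty(\R^d)$ belongs to $\mathcal B(H^+,H^-)$ if
\begin{equation}\label{class}
|Q(x)-V_\pm(x)|\le h(|x_1|),\qquad \pm x_1\ge0,
\end{equation}
for some bounded nonincreasing $h\in L^1(0,\infty)$. It belongs to $\mathcal B_\infty(H^+,H^-)$ if, in addition, all derivatives of $Q$ are bounded and $h$ decays faster than every power. A function $W$ is called summable if $\sum_{n\in\Z^d}\|W\|_{L^\infty(n+[0,1]^d)}<\infty$.
\end{dfn}

No decay along the interface is required in \eqref{class}. With $Q\in\mathcal B(H^+,H^-)$ we associate in Section~\ref{direct} the transmission operator $T$. It maps a state arriving from the left crystal to the part of that state which eventually leaves through the right crystal.

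On the line, the inverse problem for such operators is solved by the Marchenko method. For steplike finite-gap Jacobi operators with finite second moment, Egorova, Michor and Teschl \cite{EMT} characterized the scattering data, which consist of the scattering matrix, the eigenvalues and the norming constants. Our question is whether scattering still determines the perturbation of a crystal of dimension two or more. The backgrounds are regarded as known. We obtain the following answers, each of which uses only energies above an arbitrary threshold.

\smallskip
\textbf{(A)} In $\mathcal B(H^+,H^-)$ the transmission operator determines $Q$ up to a function of $x_1$ with integral zero (Theorem~\ref{thmA}). In particular, \emph{for every smooth periodic $V$, the scattering operator of the pair $-\Delta+V+W$, $-\Delta+V$ determines every $W$ with $|W(x)|\le C(1+|x|)^{-1-\eps}$} (Corollary~\ref{corA}).

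\textbf{(B)} In $\mathcal B_\infty(H^+,H^-)$ \emph{the transmission operator determines $Q$, unless $Q$ has the form $q(x_1)+q_\perp(x')$ in some slab $\alpha<x_1<\beta$} (Theorem~\ref{thmB}). For separable potentials uniqueness can fail, just as it does on the line when norming constants are omitted.

\textbf{(C)} \emph{A summable perturbation $W$ is recovered from the scattering matrix by an explicit limit} (Theorem~\ref{thmC}), provided the background has a spectral property which we call transparency. All locally square integrable periodic potentials are transparent for $d=2,3$ (Theorem~\ref{thmper}). This includes three-dimensional crystals with Coulomb singularities. Quasi-periodic trigonometric polynomials are transparent for all $d\ge2$ and almost all frequencies (Theorem~\ref{thmqp}).

\smallskip
These are uniqueness and reconstruction results. We do not characterize the admissible data, and we do not treat junctions of two quasi-periodic media.

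For $V=0$ one uses the fact that a fast particle crosses the perturbation once and never returns. In a crystal this fails at all energies. Of the order of $k^{d-1}$ Bragg planes cross a unit ball of momenta of size $k$, and near them waves may be slowed down or reflected. The usual high-energy bound for the weighted resolvent is therefore unavailable. We get around this in two independent ways. The direct problem is treated as follows.

{\it Step 1.} Construct the wave operators and $T$.

{\it Step 2.} Construct approximate Bloch waves to any order in $1/k$. Show by a monotonicity argument that, for most momenta, they approximate an isolated eigenvalue.

{\it Step 3.} Express $T$, up to $O(k^{-4})$, through the evolution over a bounded time interval.

{\it Step 4.} For an arbitrary bounded background and a summable perturbation, show that the weighted resolvent is small outside a subspace of mean dimension $O(k^{d-2})$.

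The inverse problem is then solved in three further steps.

{\it Step 5.} Extract an X-ray transform from the term of order $k^{-1}$ in $T$.

{\it Step 6.} Remove the remaining ambiguity with the term of order $k^{-3}$.

{\it Step 7.} Recover a summable perturbation by comparing the dimension in Step~4 with the number $k^{d-1}$ of available channels.

\smallskip
Inverse scattering on a one-dimensional periodic background goes back to Firsova \cite{Fi}, and the steplike case is treated in \cite{BET}, \cite{EMT}. For $d\ge2$ and $V=0$, high-energy uniqueness is due to Faddeev \cite{Fa}, and for general short-range potentials to Sait\=o \cite{Sa} and to Enss and Weder \cite{EW}. The extraction of the X-ray transform in Step~5 is the idea of \cite{EW}, and Step~7 extends Faddeev's Born limit. Direct scattering in multidimensional crystals was developed by Thomas \cite{Th}, Birman and Yafaev \cite{BY1}, \cite{BY2}, and G\'erard and Nier \cite{GN}, and for steplike media by Davies and Simon \cite{DS}. The closest inverse results known to us concern stratified backgrounds \cite{We} and finitely supported perturbations of discrete lattices \cite{AIM}, \cite{IK}. We know of no earlier uniqueness theorem for perturbations with power decay of a general periodic or quasi-periodic operator in $\R^d$, $d\ge2$.

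\section{Direct scattering problem}\label{direct}

We write $D=-\I\nabla$. Scalar products are linear in the first argument. The parameter $k$ is always sufficiently large, and the constants $C,c>0$ do not depend on it.

{\it Step 1} (Wave operators).
Let $V$ be real and periodic, with period lattice $\Lambda$ and dual lattice $\Gamma$. In Steps 1--3 it is smooth unless stated otherwise. Give $\T=\R^d/\Lambda$ the normalized Lebesgue measure. The operator $H_0=-\Delta+V$ has the fibers $H_0(p)=(D+p)^2+V$ in $L^2(\T)$. For a compactly supported function $b:\R^d\to L^2(\T)$ put
\[
[b](x)=\int e^{\I p\cdot x}b(p,x)\,dp.
\]
Then $H_0[b]=[H_0(p)b]$. If $\supp b$ lies in a ball of radius $R$, Parseval's identity for the Floquet transform gives
\begin{equation}\label{pars}
\|[b]\|^2\le C_R\int\|b(p)\|^2dp.
\end{equation}
We call $\Phi=[b]$ a \emph{right-moving packet} if $b$ is smooth and $H_0(p)b(p)=E(p)b(p)$, where $E$ is smooth near $\supp b$ and $\pa_1E>0$ on $\supp b$.

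\begin{lemma}\label{lemprop}
Let $\Phi=[b]$ be a right-moving packet, with $\supp b$ in a ball of radius $R$ and $\pa_1E\ge v>0$ on $\supp b$. Let $A\ge1$ bound $1/v$ and all derivatives of $b$ and $\nabla E$ of orders $0,\dots,d+3$ on $\supp b$. Then
\[
\|\one_{\{x_1/t\le v/2\}}e^{-\I tH_0}\Phi\|\le CA^{\ell}t^{-2},\qquad |t|\ge\max(1,C/v),
\]
where $\ell$ depends only on $d$, and $C$ only on $R$ and $\Lambda$.
\end{lemma}

\begin{proof}
Write $x=\gamma+y$, with $\gamma\in\Lambda$ and $y$ in a period cell. Then
\[
(e^{-\I tH_0}\Phi)(\gamma+y)=\int e^{\I(p\cdot\gamma-tE(p))}e^{\I p\cdot y}b(p,y)\,dp.
\]
If the cell at $\gamma$ meets $\{x_1/t\le v/2\}$, then $|\gamma_1-t\pa_1E|\ge v|t|/4$. Hence $|\gamma-t\nabla E|\ge cA^{-2}(|\gamma|+|t|)$. After $d+2$ integrations by parts, the $L^2$ norm on this cell is at most $CA^\ell(|\gamma|+|t|)^{-d-2}$. Now sum the squares over $\gamma$.
\end{proof}

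Let $P^\pm$ be the orthogonal projection onto the closed span of the right-moving packets of $H^\pm$. For such a packet and large $\pm t$, Lemma~\ref{lemprop} and \eqref{class} give
\begin{equation}\label{cook}
\|(Q-V_\pm)e^{-\I tH^\pm}\Phi\|\le h(v|t|/2)\|\Phi\|+CA^\ell t^{-2}.
\end{equation}
The right side is integrable. By Cook's method we can therefore define the wave operators and the \emph{transmission operator},
\[
\Omega^\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}e^{\I tH}e^{-\I tH^\pm}P^\pm,\qquad T=(\Omega^+)^*\Omega^-.
\]
If $V_+=V_-$ and $Q-V_+$ is short-range in all directions, then $T=P^+SP^+$, where $S$ is the usual scattering operator \cite{BY2}, \cite{GN}.

\smallskip
{\it Step 2} (Bloch waves at high energy).
Call $\theta\in\Sp$ \emph{admissible} if $\theta_1>0$ and, for some $c>0$, $|\theta\cdot m|\ge c|m|^{-d}$ for all nonzero $m$ in the dual lattices of $V_+$ and $V_-$. Almost every $\theta$ with $\theta_1>0$ is admissible. Fix such a $\theta$ and a number $R>0$, let $V$ be one of $V_\pm$, and put
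\[
\kappa=k\theta_1,\qquad \eta=p-k\theta,\qquad \mathcal U=\{p:|\eta|\le R+1\}.
\]

\begin{lemma}\label{lemquasi}
For every $N\ge1$ there are
\[
a(p)=1+\sum_{j=1}^Nk^{-j}a_j(\eta,x),\qquad \la(p)=|p|^2+\mu(\eta),\qquad \mu=\sum_{j=0}^{N-1}k^{-j}\mu_j,
\]
such that $\|(H_0(p)-\la(p))a(p)\|\le Ck^{-N}$ on $\mathcal U$. The $a_j$ are polynomials in $\eta$ with coefficients in $C^\infty(\T)$, the $\mu_j$ are real polynomials, and $\mu_0$ is constant. None of them depends on $k$.
\end{lemma}

\begin{proof}
We have $H_0(p)-|p|^2=2k\theta\cdot D+D^2+2\eta\cdot D+V$. Start with $a_0=1$, put $\mu_j=\int_\T Va_j$, and let $a_{j+1}$ be the solution with mean zero of
\[
2\theta\cdot Da_{j+1}=-(D^2+2\eta\cdot D+V)a_j+\sum_{i=0}^j\mu_ia_{j-i}.
\]
The right side has mean zero, and the solution is smooth because $\theta$ is admissible. This gives the estimate. Since $H_0(p)$ is self-adjoint, the estimate implies $\im\mu=O(k^{-N})$. Thus $\mu_0,\dots,\mu_{N-1}$ are real.
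\end{proof}

Let $H_0^\perp(p)$ be the compression of $H_0(p)$ to the functions with mean zero.

\begin{lemma}\label{lemiso}
Let $V$ be bounded, or let $V\in L^2(\T)$ and $d\le3$. Let $|p|\le3k$, $|\la|\le5k^2$ and $0<\delta\le1$. Suppose that $H_0^\perp(p)$ has no spectrum in $(\la-\delta,\la+\delta)$, and that $\|(H_0(p)-\la)a\|\le\eps\|a\|$ for some $a\ne0$ and $\eps\le\delta/10$. Then $H_0(p)$ has exactly one eigenvalue $E(p)$ in this interval, and it is simple. With its eigenprojection $\Pi(p)$,
\[
|E(p)-\la|\le\eps,\qquad \|a-\Pi(p)a\|\le(\eps/\delta)\|a\|.
\]
Both $E$ and $\Pi$ continue holomorphically to $p+\zeta$, $|\zeta|\le c\delta/k$, where
\[
|E(p+\zeta)-\la|\le\delta,\qquad\|\Pi(p+\zeta)-\Pi(p)\|\le Ck|\zeta|/\delta.
\]
If $\zeta$ is real and $u$ is a corresponding normalized eigenfunction, then
\begin{equation}\label{vel}
|\nabla E(p+\zeta)-2(p+\zeta)|\le Ck\|u-1\|.
\end{equation}
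\end{lemma}

\begin{proof}
If there were two eigenvalues in the interval, counted with multiplicity, their eigenfunctions would span some $u\neq0$ with mean zero and $\|(H_0^\perp(p)-\la)u\|<\delta\|u\|$. This is excluded. The spectral theorem now gives the first assertions.

The form of $V$ has relative bound zero, uniformly in $p$. Hence on the circle $|z-\la|=\delta/2$ we have $\|(D+p)(H_0(p)-z)^{-1}\|\le Ck/\delta$. Since $H_0(p+\zeta)-H_0(p)=2\zeta\cdot(D+p)+\zeta\cdot\zeta$, the continuation follows from the Neumann series in the Riesz integral over this circle. Finally,
\[
\nabla E-2(p+\zeta)=2\ip{Du}{u}=2\ip{Du}{u-1},
\]
and $\|Du\|\le Ck$.
\end{proof}

\begin{lemma}\label{lemmeas}
For $0<\delta<1$, the set of $p\in\mathcal U$ with $\dist(\la(p),\sigma(H_0^\perp(p)))\le\delta$ has measure at most $Ck^{d+1}\delta$.
\end{lemma}

\begin{proof}
Let $e_1(p)\le e_2(p)\le\dots$ be the eigenvalues of $H_0^\perp(p)-\la(p)$. Since $D^2+2p\cdot D\ge\frac12D^2-2|p|^2$, only indices $j\le Ck^d$ can have $|e_j|\le1$. Let $u$ be a normalized eigenfunction for such an eigenvalue. Its Fourier coefficients satisfy $\hat u(0)=0$ and
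\[
|2p\cdot m+|m|^2|\,|\hat u(m)|\le C,\qquad m\in\Gamma\setminus\{0\}.
\]
For each fixed $m\neq0$ the first factor tends to infinity with $k$. Therefore $\|Du\|\to\infty$, uniformly in $p\in\mathcal U$ and in $j$.

Along a ray from the origin, with $r=|p|$, the function $e_j$ is continuous and piecewise analytic. First order perturbation theory and the eigenvalue equation give
\[
r\pa_re_j=2\ip{p\cdot Du}{u}-p\cdot\nabla\mu
=-\|Du\|^2+e_j+\mu-\ip{Vu}{u}-p\cdot\nabla\mu.
\]
Here $\nabla\mu=O(1/k)$, because $\mu_0$ is constant. Thus $r\pa_re_j\le-1$ whenever $|e_j|\le1$. On the intersection of the ray with $\mathcal U$, the set $\{|e_j|\le\delta\}$ therefore has length at most $4k\delta$. The ball $\mathcal U$ subtends a solid angle $O(k^{1-d})$. Integration in polar coordinates and summation over $j$ finish the proof.
\end{proof}

{\it Step 3} (The transmission operator at high energy).
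Take two functions $\vp^\pm(x)=\int e^{\I\eta\cdot x}\tilde\vp^\pm(\eta)d\eta$ with $\tilde\vp^\pm\in C_0^\infty(\{|\eta|<R\})$. Let $a^\pm,\la^\pm$ be given by Lemma~\ref{lemquasi} for $V_\pm$, with $N\ge5$, and put
\[
\Psi^\pm(t)=\big[e^{-\I t\la^\pm(p)}\tilde\vp^\pm(\eta)a^\pm(p)\big].
\]
Omit the signs and write $a=\sum_\alpha c_\alpha(x)\eta^\alpha$. Then
\begin{equation}\label{frame}
\Psi(t,x)=e^{\I(k\theta\cdot x-k^2t)}\sum_\alpha c_\alpha(x)(D^\alpha g_t)(x-2kt\theta),\qquad g_t=e^{-\I t(D^2+\mu(D))}\vp.
\end{equation}
The functions $c_0-1$ and $c_\alpha$, $\alpha\ne0$, are $O(1/k)$ with all their derivatives. Differentiation of the Fourier transform gives $\||x|^ND^\alpha g_t\|\le C(1+|t|)^N$. Hence the norm of $\Psi(t)$ on $\{x_1/t\le\kappa/2\}$ is at most $C(1+k|t|)^{-5}+Ck^{-N}$. Combining this with \eqref{class}, \eqref{pars} and Lemma~\ref{lemquasi}, we find
\begin{equation}\label{resid}
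\|(\I\pa_t-H)\Psi^\pm(t)\|\le Ch(\kappa|t|/2)+C(1+k|t|)^{-5}+Ck^{-N},\qquad\pm t>0.
\end{equation}
The last term is not integrable in time. We therefore use $\Psi^\pm$ only up to a large power of $k$, and exact packets afterwards.

\begin{theorem}\label{thmdirect}
Let $N$ be large enough, depending only on $d$. There are right-moving packets $\Phi^\pm=\Phi_k^\pm$ of $H^\pm$, independent of $Q$ and with energies above $k^2/2$, such that for every $Q\in\mathcal B(H^+,H^-)$ and $0\le\tau\le1$
\begin{equation}\label{Tfinite}
\big|\ip{T\Phi^-}{\Phi^+}-\ip{e^{-2\I\tau H}\Psi^-(-\tau)}{\Psi^+(\tau)}\big|\le Ck^{-4}+Ck^{-1}\omega(k\tau),
\end{equation}
where $\omega(s)=(1+s)^{-4}+\int_{\theta_1s/2}^\infty h$.
\end{theorem}

\begin{proof}
It suffices to construct $\Phi^\pm$ such that $\|\Omega^\pm\Phi^\pm-e^{\pm\I\tau H}\Psi^\pm(\pm\tau)\|$ is bounded by the right side of \eqref{Tfinite}. The two signs are treated alike, so we take the upper one and omit it.

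Put $\delta=k^{-d-9}$ and $\rho=c_0\delta/k$ with a small $c_0>0$, and assume $N\ge d+13$. Let $G$ be the set of $p$ with $|\eta|\le R$ and $\dist(\la(p),\sigma(H_0^\perp(p)))\ge2\delta$. By Lemma~\ref{lemmeas}, its complement in $\{|\eta|\le R\}$ has measure $O(k^{-8})$. The eigenvalues $e_j$ in that proof have directional derivatives $O(k)$ while $|e_j|\le1$. So the distance is at least $\delta$ in the $2\rho$-neighborhood of $G$, and Lemma~\ref{lemiso} applies there with $\eps=Ck^{-N}$.

Choose $0\le\chi\le1$, equal to one on $G$ and supported in its $\rho$-neighborhood, with derivatives of order $n$ bounded by $C_n\rho^{-n}$. By Cauchy's inequalities, the derivatives of $E$ and $\Pi$ satisfy the same bounds on $\supp\chi$. Define
\[
\Phi=\big[\chi(p)\tilde\vp(\eta)\Pi(p)a(p)\big].
\]
The eigenfunctions can be chosen as $1+O(1/k)$, so \eqref{vel} gives $\pa_1E\ge\kappa$. Thus $\Phi$ is a right-moving packet, and by \eqref{pars}
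\[
\|\Phi-\Psi(0)\|\le Ck^{-4}+Ck^{-N}/\delta\le Ck^{-4}.
\]
In \eqref{cook} we can take $v=\kappa$ and $A^\ell\le Ck^{M_0}$, where the exponent $M_0$ depends only on $d$, and not on $N$. Put $t_*=k^{M_0+4}$ and require $N\ge M_0+8$. From \eqref{cook}, Lemma~\ref{lemquasi} and \eqref{resid}, in this order, we obtain
\begin{align*}
\|\Omega\Phi-e^{\I t_*H}e^{-\I t_*H_0}\Phi\|&\le Ck^{-1}\omega(k\tau)+Ck^{M_0}/t_*,\\
\|e^{-\I t_*H_0}\Phi-\Psi(t_*)\|&\le Ck^{-4}+Ct_*k^{-N},\\
\|e^{\I t_*H}\Psi(t_*)-e^{\I\tau H}\Psi(\tau)\|&\le Ck^{-1}\omega(k\tau)+Ct_*k^{-N}.
\end{align*}
Their sum is the required estimate.
\end{proof}

{\it Step 4} (Arbitrary backgrounds).
Now let $V$ be any real potential which is bounded or, if $d\le3$, uniformly locally square integrable. A \emph{weight} is a function $w\ge0$ such that $w^2$ is summable. Let $W=w^2U$, with $U$ real and $|U|\le1$, and put
\[
H_0=-\Delta+V,\qquad H=H_0+W,\qquad B(z)=w(H-z)^{-1}w.
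\]
The kernel of $e^{-tH}$ is bounded by $Ct^{-d/2}$ for $t\le1$ \cite[Part B]{Si}. Consequently
\begin{equation}\label{weyl}
\tr\big(w\one_{(-\infty,E]}(H)w\big)\le e\,\|we^{-H/(2E)}\|_{\rm HS}^2\le CE^{d/2},\qquad E\ge1,
\end{equation}
and the same holds for $H_0$.

We use the following consequences of trace class scattering theory (\cite{BY1}, \cite[Chs.~5--7]{Ya}). The wave operators exist and are complete. For almost every $E$ the limit $B(E+\I0)$ exists in norm, and the part of $B$ coming from a bounded spectral interval converges in Hilbert--Schmidt norm. Fix a direct integral $\int^\oplus\mathfrak h(E)dE$ which diagonalizes the absolutely continuous part of $H_0$. There are bounded operators $Z(E):L^2(\R^d)\to\mathfrak h(E)$ such that $Z(\cdot)f$ represents the absolutely continuous part of $wf$. The scattering matrix is
\begin{equation}\label{smatrix}
S(E)=I-2\pi\I\,Z(E)\big(U-UB(E+\I0)U\big)Z(E)^*.
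\end{equation}

The next lemma replaces the high-energy resolvent bound. Its determinant argument is classical in the theory of operator-valued Herglotz functions; compare \cite{Na} and \cite[\S6.1]{Ya}.

\begin{lemma}\label{lemrank}
Let $\eps>0$ and $k\ge k_0(\eps)$. For almost every $E\in[k^2,4k^2]$, the operator $B(E+\I0)$ is the sum of an operator of norm at most $\eps$ and an operator of rank $n(E)$, where
\[
\int_{k^2}^{4k^2}n(E)\,dE\le Ck^d/\eps.
\]
\end{lemma}

\begin{proof}
Put $s=\eps/2$ and $M(z)=w(H-z)^{-1}\one_{(-\infty,5k^2]}(H)w$. On our interval $\|B-M\|\le\|w\|_\infty^2k^{-2}\le s$. So we may take for $n(E)$ the number of singular values of $M(E+\I0)$ which exceed $s$.

Let $P$ be an orthogonal projection of finite rank and $X(z)=s^{-1}PM(z)P$. In the upper half-plane
\[
(I-\I X)^*(I-\I X)=I+X^*X+2\im X\ge I+X^*X.
\]
Thus $u=\log|\det(I-\I X)|$ is harmonic, and $u\ge\frac12\tr\log(I+X^*X)\ge0$. By \eqref{weyl}, $\lim_{y\to\infty}yu(\I y)\le Ck^d/s$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. Hence $\int_\R u(E+\I0)dE\le Ck^d/s$. Each singular value of $X$ above one contributes at least $\frac12\log2$ to $u$. Now let $P$ increase to $I$, and use the compactness of $M(E+\I0)$ and Fatou's lemma.
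\end{proof}

\section{Inverse scattering problem}

{\it Step 5.}
We first determine the kernel of the X-ray transform on functions which decay in one direction only.

\begin{lemma}\label{lemxray}
Let $|f(x)|\le h(|x_1|)$ with $h\in L^1(0,\infty)$. Suppose that for every admissible $\theta$ we have $\int_\R f(x+\sigma\theta)d\sigma=0$ for almost every $x$. Then $f$ depends only on $x_1$, and $\int f\,dx_1=0$.
\end{lemma}

\begin{proof}
For all $\psi\in L^1(\R^{d-1})$ the hypothesis gives
\begin{equation}\label{shear}
\iint f(s,y)\psi(y-sz)\,dy\,ds=0
\end{equation}
for the dense set of slopes $z=\theta'/\theta_1$. By continuity this holds for all $z\in\R^{d-1}$.

Let $\mathbf e_j$ be a coordinate vector of $\R^{d-1}$, and let $\hat\psi\in C_0^\infty(\{\xi_j\ne0\})$. Let $\beta(s)=\int e^{-\I s\sigma}\tilde\beta(\sigma)d\sigma$ with $\tilde\beta\in C_0^\infty(\R)$. Define $\psi_\tau$ by $\hat\psi_\tau(\xi)=\hat\psi(\xi)|\xi_j|\tilde\beta(\tau\xi_j)$. These functions are bounded in $L^1$ and vanish for large $|\tau|$. Taking Fourier transforms in $y$ shows that
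\[
\int\psi_\tau(y-s\tau\mathbf e_j)\,d\tau=\beta(s)\psi(y).
\]
Apply \eqref{shear} to $\psi_\tau$ with $z=\tau\mathbf e_j$ and integrate in $\tau$. We see that the Fourier transform of the bounded function $\int f(s,\cdot)\beta(s)ds$ is supported in $\{\xi_j=0\}$. This holds for every $j$, so the function is constant. The functions $\beta$ are dense in the Schwartz space, and therefore $f$ does not depend on $y$. The last assertion follows from \eqref{shear}.
\end{proof}

Let $Q_1,Q_2\in\mathcal B(H^+,H^-)$, with operators $H_j$ and $T_j$, and put $f=Q_1-Q_2$. We say that $T_1=T_2$ \emph{at high energies} if these operators agree on the range of $\one_{(E_0,\infty)}(H^-)$ for some $E_0$.

\begin{theorem}\label{thmA}
For every admissible $\theta$,
\begin{equation}\label{xray}
\lim_{k\to\infty}2\I k\ip{(T_1-T_2)\Phi_k^-}{\Phi_k^+}=\int_\R\ip{f(\cdot+\sigma\theta)\vp^-}{\vp^+}\,d\sigma.
\end{equation}
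If $T_1=T_2$ at high energies, then $Q_1-Q_2$ is a function of $x_1$ with integral zero.
\end{theorem}

\begin{proof}
For $|t|\le\tau\le1$ put
\[
v_1(t)=e^{-\I(t+\tau)H_1}\Psi^-(-\tau),\qquad v_2(t)=e^{-\I(t-\tau)H_2}\Psi^+(\tau).
\]
Pass to the moving frame by writing $v_j(t,x)=e^{\I(k\theta\cdot x-k^2t)}y_j(t,x-2kt\theta)$. Then
\begin{equation}\label{moving}
\I\pa_ty_j=\big(D^2+Q_j(x+2kt\theta)\big)y_j.
\end{equation}
By \eqref{frame} and \eqref{resid}, $y_1(0)=\vp^-+O(1/k)$ and $y_2(0)=\vp^++O(1/k)$ in $L^2$. The time independent functions $\vp^\pm$ solve \eqref{moving} up to an error which is bounded in $L^2$. Hence
\begin{equation}\label{close}
\|y_1(t)-\vp^-\|+\|y_2(t)-\vp^+\|\le C(k^{-1}+|t|).
\end{equation}
Since $\I\pa_t\ip{v_1}{v_2}=\ip{fv_1}{v_2}$, Theorem~\ref{thmdirect} gives
\begin{equation}\label{identity}
\I\ip{(T_1-T_2)\Phi^-}{\Phi^+}=\int_{-\tau}^\tau\ip{f(\cdot+2kt\theta)y_1}{y_2}\,dt+O\big(k^{-4}+k^{-1}\omega(k\tau)\big).
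\end{equation}
Take $\tau=s/k$, multiply by $2k$ and substitute $\sigma=2kt$. Let $k\to\infty$, using \eqref{close}, and then let $s\to\infty$. This proves \eqref{xray}. The functions $\vp^\pm$ range over a dense subset of $L^2$, so the last assertion follows from Lemma~\ref{lemxray}.
\end{proof}

\begin{corollary}\label{corA}
Let $d\ge2$, let $V$ be real, smooth and periodic, and let $W_1,W_2$ be real with $|W_j(x)|\le C(1+|x|)^{-1-\eps}$, $\eps>0$. If the scattering operators of the pairs $-\Delta+V+W_j$, $-\Delta+V$ agree above some energy, then $W_1=W_2$.
\end{corollary}

\begin{proof}
The transmission operators agree at high energies. Thus $W_1-W_2$ does not depend on $x'$, while it tends to zero as $|x'|\to\infty$.
\end{proof}

{\it Step 6.}
A function of $x_1$ with integral zero is invisible in \eqref{xray}. It becomes visible two orders later, through its interaction with the rest of the potential.

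\begin{theorem}\label{thmB}
Let $Q_1,Q_2\in\mathcal B_\infty(H^+,H^-)$ and suppose that $T_1=T_2$ at high energies. Then $Q_1-Q_2=F'(x_1)$, where $F$ is a Schwartz function and
\begin{equation}\label{sep}
F(x_1)\,\pa_1\pa_jQ_1(x)=0,\qquad j=2,\dots,d.
\end{equation}
In particular, $Q_1=Q_2$ unless $Q_1=q(x_1)+q_\perp(x')$ in some slab $\alpha<x_1<\beta$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmA}, $f=f(x_1)$ has integral zero. It decays rapidly and has bounded derivatives, so it is a Schwartz function by interpolation. The same is then true of $F(x_1)=\int_{-\infty}^{x_1}f$.

Take $\tau=1$ in the previous proof. From now on the functions $f$, $F$, $Q_j$ and $Q=\frac12(Q_1+Q_2)$ are evaluated at $x+2kt\theta$. Formula \eqref{identity} becomes
\begin{equation}\label{small}
\int_{-1}^1\ip{fy_1}{y_2}\,dt=O(k^{-4}).
\end{equation}
By \eqref{frame}, $y_1(-1)$ and $y_2(1)$ are bounded in the Schwartz space. All $x$-derivatives of the potentials in \eqref{moving} are bounded independently of $k$. Commuting the equation with $x^\alpha D^\beta$ and applying Gronwall's inequality, we see that $y_j(t)$ is bounded in the Schwartz space, uniformly in $k$ and $|t|\le1$.

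For $g=g(x_1+2\kappa t)$ define the differential operators
\[
\Op_0(g)=g,\qquad\Op_{n+1}(g)=\tfrac12\big(D_1\Op_n(g)+\Op_n(g)D_1\big).
\]
They satisfy $\pa_t\Op_n(g)=2\kappa\Op_n(g')$ and $\I[D^2,\Op_n(g)]=2\Op_{n+1}(g')$. Put
\[
g=F+\frac{\I F^2}{4\kappa},\qquad G=\sum_{n=0}^2\frac{(-1)^n}{2\kappa^{n+1}}\Op_n(g).
\]
By \eqref{moving}, $\pa_t\ip{Gy_1}{y_2}=\ip{Yy_1}{y_2}$, where
\[
Y=\pa_tG+\I[D^2,G]+\I[Q,G]-\tfrac{\I}{2}(fG+Gf).
\]
Let $\mathcal R$ stand for any differential operator of order at most three whose coefficients are bounded by $Ck^{-3}(1+|x_1+2\kappa t|)^{-2}$. We compute
\begin{align*}
\pa_tG+\I[D^2,G]&=g'+\kappa^{-3}\Op_3(g')=f+\frac{\I fF}{2\kappa}+\mathcal R,\\
\I[Q,G]&=\frac{F\pa_1Q}{2\kappa^2}+\mathcal R,\\
-\tfrac{\I}{2}(fG+Gf)&=-\frac{\I fF}{2\kappa}+\frac{fF^2}{8\kappa^2}+\frac{\I\Op_1(fF)}{2\kappa^2}+\mathcal R.
\end{align*}
Thus $Y=f+\kappa^{-2}Y_0+\mathcal R$, with
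\[
Y_0=\tfrac12F\pa_1Q+\tfrac18fF^2+\tfrac{\I}{2}\Op_1(fF).
\]

Integrate over $|t|\le1$. The boundary terms decay faster than every power of $k$. Also $|\ip{\mathcal Ry_1}{y_2}|\le Ck^{-3}(1+\kappa|t|)^{-2}$, which contributes $O(k^{-4})$. In view of \eqref{small}, it follows that $k\int_{-1}^1\ip{Y_0y_1}{y_2}dt\to0$. Substitute $\sigma=2kt$ and pass to the limit by \eqref{close}, the Schwartz bounds and dominated convergence. The last two terms of $Y_0$ disappear after integration in $\sigma$, since $fF^2$ and $fF$ are derivatives of Schwartz functions. We are left with
\[
\int_\R\ip{(F\pa_1Q)(\cdot+\sigma\theta)\vp^-}{\vp^+}\,d\sigma=0.
\]
By Lemma~\ref{lemxray}, $F\pa_1Q$ depends only on $x_1$. This is \eqref{sep}, because $\pa_jQ=\pa_jQ_1$ for $j\ge2$. If $F$ is not identically zero, then $Q_1$ separates over any interval on which $F$ has no zeros.
\end{proof}

{\it Remarks.}
\begin{itemize}
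\item The exception cannot be removed. Let $V_\pm=q_\perp(x')$ be smooth and periodic, and let $Q_j=q_\perp(x')-2\cosh^{-2}(x_1-s_j)$. The scattering operator is that of a one-dimensional soliton, tensored with the identity. It does not depend on $s_j$, which plays the role of a norming constant.
\item A real analytic $Q\in\mathcal B_\infty(H^+,H^-)$ which is not of the form $q(x_1)+q_\perp(x')$ on all of $\R^d$ is determined by $T$ within the whole class $\mathcal B_\infty(H^+,H^-)$.
\end{itemize}

{\it Step 7.}
We return to the setting of Step~4. Let $\mathcal N(E)=(\ker Z(E))^\perp$, and let $\Pi_E$ be the orthogonal projection onto this space. It is the closure of the range of $\im w(H_0-E-\I0)^{-1}w$, so it depends only on $H_0$ and $w$. Put
\[
e_{E,\theta}(x)=w(x)e^{\I\sqrt E\,\theta\cdot x},
\]
and let $\mathbb E_k$ denote the mean over $(E,\theta)\in[k^2,4k^2]\times\Sp$.

\begin{dfn}
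The background $V$ is transparent if, for every weight $w$,
\[
\lim_{k\to\infty}\mathbb E_k\dist\big(e_{E,\theta},\mathcal N(E)\big)=0.
\]
\end{dfn}

This condition involves no resolvent bound, and it allows singular spectrum. By \eqref{smatrix}, $S(E)$ determines the operator
\[
\mathcal A(E)=\Pi_E\big(U-UB(E+\I0)U\big)\Pi_E,
\]
because the range of $Z(E)^*$ is dense in $\mathcal N(E)$. We discard its singular values above $2$ and put $\mathcal A^\flat=\mathcal A\,\one_{[0,2]}(|\mathcal A|)$. Let $\hat W(\xi)=\int e^{-\I\xi\cdot x}W(x)dx$.

\begin{theorem}\label{thmC}
Let $d\ge2$ and let $V$ be transparent. For $\xi\in\R^d$ put $\theta_\xi=(\sqrt E\theta+\xi)/|\sqrt E\theta+\xi|$. Then
\begin{equation}\label{born}
\lim_{k\to\infty}\mathbb E_k\Big|\ip{\mathcal A^\flat(E)e_{E,\theta}}{e_{E,\theta_\xi}}-\hat W\big(\xi-(\xi\cdot\theta)\theta\big)\Big|=0.
\end{equation}
Two real summable perturbations of $H_0$ whose scattering matrices agree almost everywhere on a half-line $(E_0,\infty)$ are equal.
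\end{theorem}

\begin{proof}
Fix $0<\eps\le1$. By Lemma~\ref{lemrank}, $\mathcal A=\mathcal A_1+\mathcal A_2$, where $\|\mathcal A_1-\Pi_EU\Pi_E\|\le\eps$ and $\mathcal A_2$ has rank at most $n(E)$. Since $\|\mathcal A_1\|\le2$, the projection $\one_{(2,\infty)}(|\mathcal A|)$ has rank at most $n(E)$. Hence $\mathcal A^\flat-\mathcal A_1$ has norm at most $4$ and rank at most $2n(E)$. Let $P_E$ be the orthogonal projection onto the complement of its kernel. Then
\begin{multline}\label{err}
\big|\ip{(\mathcal A^\flat-U)e_{E,\theta}}{e_{E,\theta_\xi}}\big|\\
\le C\Big(\eps+\dist(e_{E,\theta},\mathcal N(E))+\dist(e_{E,\theta_\xi},\mathcal N(E))+\|P_Ee_{E,\theta}\|\Big).
\end{multline}
The map $\theta\mapsto\theta_\xi$ is a diffeomorphism of the sphere whose Jacobian tends to one. So the means of both distances tend to zero.

For the last term, choose a bounded compactly supported $w_0$ with $\|w-w_0\|_2\le\eps$. The trace map from $H^1(\R^d)$ to $L^2$ of a sphere is bounded uniformly in the radius, if the radius is at least one. Applied to $\widehat{w_0u}$, it gives
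\[
\int_{\Sp}|\widehat{w_0u}(\sqrt E\theta)|^2d\theta\le C_\eps k^{1-d}\|u\|^2.
\]
Sum this over an orthonormal basis of the range of $P_E$ and use Lemma~\ref{lemrank}:
\[
\mathbb E_k\|P_Ee_{E,\theta}\|^2\le2\eps^2+C_\eps k^{1-d}\,\mathbb E_kn(E)\le2\eps^2+C_\eps k^{-1}.
\]
Since $\eps$ is arbitrary, the mean of the left side of \eqref{err} tends to zero. Finally, $\ip{Ue_{E,\theta}}{e_{E,\theta_\xi}}=\hat W(\sqrt E(\theta_\xi-\theta))$, and $\sqrt E(\theta_\xi-\theta)\to\xi-(\xi\cdot\theta)\theta$ uniformly in $\theta$. This proves \eqref{born}.

For two perturbations take $w^2=|W_1|+|W_2|$. By \eqref{born}, the continuous functions $\hat W_1$ and $\hat W_2$ agree at $\xi-(\xi\cdot\theta)\theta$ for all $\xi$ and $\theta$. Since $d\ge2$, we may choose $\theta\perp\xi$.
\end{proof}

\section{On the transparency of periodic and quasi-periodic backgrounds}

Bloch waves which are close to plane waves have been constructed by Veliev \cite{Ve}, by Feldman, Kn\"orrer and Trubowitz \cite{FKT}, and by Karpeshina \cite{Ka}, whose results include a class of singular potentials. For $d=2,3$ we give a direct argument which needs only $V\in L^2(\T)$. In the quasi-periodic case we rely on the construction of Karpeshina, Parnovski and Shterenberg \cite{KPS1}, \cite{KPS2}.

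Adding a constant to $V$ does not affect transparency, because $\|e_{E+c,\theta}-e_{E,\theta}\|\to0$ as $E\to\infty$. We therefore assume that $V$ has mean zero. We begin with a criterion for a solution to belong to $\mathcal N(E)$.

\begin{lemma}\label{lemmember}
Let $G\subset\R^d$ be measurable, and let $\la$ be a real $C^1$ function near $G$ with $\nabla\la\ne0$. Let $\psi_p$, $p\in G$, be a measurable family of uniformly locally square integrable solutions of $H_0\psi_p=\la(p)\psi_p$. Suppose that
\begin{equation}\label{bessel}
\int_G|\ip{f}{\psi_p}|^2dp\le C\|f\|^2,\qquad f\in C_0^\infty(\R^d).
\end{equation}
Then for almost every $E$ we have $w\psi_p\in\mathcal N(E)$ at almost every point of $G_E=G\cap\{\la=E\}$, with respect to the surface measure $dS$.
\end{lemma}

\begin{proof}
The map $f\mapsto\ip{f}{\psi_p}$ extends to a bounded operator into $L^2(G)$. It intertwines $H_0$ with multiplication by $\la$ on the core $C_0^\infty$. Hence it intertwines their resolvents and their spectral projections. By approximation it sends $wf$ to $\ip{f}{w\psi_p}$, for every $f\in L^2$. So for every interval $J$
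\[
\int_{G\cap\la^{-1}(J)}|\ip{f}{w\psi_p}|^2dp\le C\|\one_J(H_0)wf\|^2.
\]
The coarea formula and Lebesgue differentiation give, for almost every $E$,
\[
\int_{G_E}|\ip{f}{w\psi_p}|^2\frac{dS}{|\nabla\la|}\le C\|Z(E)f\|^2.
\]
Outside one null set of energies this holds for a countable dense set of $f$, and then for all $f$ by Fatou's lemma. Apply it to an orthonormal basis of $\ker Z(E)$.
\end{proof}

Now let $d\in\{2,3\}$ and $V\in L^2(\T)$. Let $\mathcal H\subset L^2(\T)$ be spanned by the exponentials with $|m|>M$, let $P_M$ be the projection onto $\mathcal H$, and let $L$ be the compression of $D^2+V$ to $\mathcal H$. Since $H^{3/4}(\T)\subset L^4(\T)$, we can fix $M$ so large that on $\mathcal H$
\[
|\ip{Vu}{v}|\le\tfrac14\|Du\|\|Dv\|,\qquad \tfrac12D^2\le L+\eps\le2D^2\quad(|\eps|\le1).
\]
Put $A_M(p)=L+2p\cdot D$ on $\mathcal H$. We take $p=r\theta$, with $(r,\theta)$ uniformly distributed in $[k,2k]\times\Sp$. The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ denote bounds in probability as $k\to\infty$.

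\begin{lemma}\label{lemhigh}
We have $\|A_M(p)^{-1}\|=O_{\mathbb P}(k)$. For every fixed $g\in\mathcal H$ we have $\|A_M(p)^{-1}g\|=o_{\mathbb P}(1)$. If $g$ is real valued, then also $\ip{A_M(p)^{-1}g}{g}=o_{\mathbb P}(1/k)$.
\end{lemma}

\begin{proof}
For fixed $\theta$ we use $r$ as a spectral parameter. With $L_\eps=L+\eps$,
\[
A_M(p)+\eps=L_\eps^{1/2}(I-rK_\eps)L_\eps^{1/2},\qquad K_\eps=-2L_\eps^{-1/2}(\theta\cdot D)L_\eps^{-1/2}.
\]
The operator $K_\eps$ is compact and self-adjoint. Let $\nu_j$ be its eigenvalues and $u_j$ an orthonormal eigenbasis. Since $L_\eps+8k\theta\cdot D\ge\frac12D^2-8k|D|$, at most $Ck^d$ eigenvalues satisfy $\nu_j\ge1/(4k)$. As $L_\eps^{-1}\le2D^{-2}$, the variational principle gives
\begin{equation}\label{sum}
\sum_{\nu_j\ge1/(4k)}\|L_\eps^{-1/2}u_j\|^2\le C\sum_{n\le Ck^d}n^{-2/d}\le Ck.
\end{equation}
The last inequality uses $d\le3$.

Let $n(r,\eps)$ be the number of negative eigenvalues of $A_M(r\theta)+\eps$. It equals the number of $j$ with $r\nu_j>1$. Hence
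\[
J(\eps):=\int_0^{2k}n(r,\eps)\,dr=\sum_{\nu_j>1/(2k)}(2k-\nu_j^{-1}).
\]
Along analytic branches we have $\pa_\eps\nu_j=-\nu_j\|L_\eps^{-1/2}u_j\|^2$. So $J$ is Lipschitz with constant $Ck^2$, by \eqref{sum}. If $A_M(p)$ has an eigenvalue in $(-\delta,\delta)$, $\delta\le1$, then $n(r,-\delta)-n(r,\delta)\ge1$. This event has probability at most $(J(-\delta)-J(\delta))/k\le Ck\delta$, which proves the first assertion.

Now put $\eps=0$. Let $\varrho$ be the spectral measure of $L^{-1/2}g$ with respect to $K_0$, and set
\[
\beta(\theta)=\int\frac{d\varrho(\nu)}{1+k^2\nu^2}=\|L^{1/2}v\|^2,\qquad v=(L+2\I k\theta\cdot D)^{-1}g.
\]
With $v_0=(D^2+2\I k\theta\cdot D)^{-1}g$ we have $(L+2\I k\theta\cdot D)(v-v_0)=-P_MVv_0$. The real part of the scalar product with $v-v_0$ yields $\|D(v-v_0)\|\le\|Dv_0\|$. Therefore
\[
\beta\le C\|Dv_0\|^2=C\sum_{|m|>M}\frac{|m|^2|\hat g(m)|^2}{|m|^4+4k^2(\theta\cdot m)^2}.
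\]
The terms with $|m|>M'$ have total mean at most $C/(kM')$ over the sphere. The finitely many other terms are $O(k^{-2})$ for almost every $\theta$. As $M'$ is arbitrary,
\begin{equation}\label{beta}
\beta=o_{\mathbb P}(1/k).
\end{equation}

We use the weak type $(1,1)$ inequality for the Hilbert transform with values in a Hilbert space \cite[Ch.~II, \S5]{St}. For a finite sum of point masses it reads
\begin{equation}\label{kolm}
\Big|\Big\{r:\Big\|\sum_j\frac{x_j}{r_j-r}\Big\|>s\Big\}\Big|\le\frac Cs\sum_j\|x_j\|.
\end{equation}
Let $\mathcal I=[1/(4k),2/k]$. Then $\varrho(\mathcal I\cup-\mathcal I)\le5\beta$, and $|1-r\nu|\ge c(1+k|\nu|)$ for $\nu\notin\mathcal I$. In the expansion
\[
A_M(p)^{-1}g=\sum_j\frac{\ip{L^{-1/2}g}{u_j}}{1-r\nu_j}L^{-1/2}u_j,
\]
the part with $\nu_j\notin\mathcal I$ has norm at most $C\beta^{1/2}$. The other part has the form in \eqref{kolm}, with $r_j=1/\nu_j$. By the Cauchy--Schwarz inequality and \eqref{sum}, $\sum\|x_j\|\le Ck(k\beta)^{1/2}$. For fixed $\theta$, the norm of this part thus exceeds $s$ with probability at most $C(k\beta)^{1/2}/s$. The second assertion follows from \eqref{beta}.

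Complex conjugation commutes with $L$ and anticommutes with $K_0$. So $\varrho$ is even if $g$ is real, and
\[
\ip{A_M(p)^{-1}g}{g}=\int_{|\nu|\notin\mathcal I}\frac{d\varrho(\nu)}{1-r^2\nu^2}+\int_{|\nu|\in\mathcal I}\frac{d\varrho(\nu)}{1-r\nu}.
\]
The first integral is $O(\beta)$. By \eqref{kolm}, for fixed $\theta$ the second exceeds $s$ in modulus with probability at most $C\beta/s$. Now \eqref{beta} gives the third assertion.
\end{proof}

\begin{theorem}\label{thmper}
For $d=2,3$, every real periodic $V\in L^2_{\rm loc}(\R^d)$ is transparent. Hence the scattering matrix at high energies determines every real summable perturbation of $-\Delta+V$.
\end{theorem}

\begin{proof}
Call a Bloch wave $e^{\I p\cdot x}u(x)$ regular if $u$ belongs to a simple eigenvalue of $H_0(p)$ with nonzero gradient. Up to constant factors, the regular waves are covered by countably many analytic families over small balls. These families satisfy \eqref{bessel}, by duality from \eqref{pars}, and $w\psi_p$ depends continuously on $p$. So Lemma~\ref{lemmember} shows that, for almost every $E$, every regular Bloch wave $\psi$ of energy $E$ satisfies $w\psi\in\mathcal N(E)$. It remains to find, for most $p$, such a wave of energy exactly $|p|^2$ which is close to $e^{\I p\cdot x}$.

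Put $A^\perp=H_0^\perp(p)-|p|^2$. It acts in $\mathcal L\oplus\mathcal H$, where $\mathcal L$ is spanned by the exponentials with $0<|m|\le M$. Since $\mathcal L$ has finite dimension, Lemma~\ref{lemhigh} shows that $X=A_M(p)^{-1}P_MV|_{\mathcal L}$ has norm $o_{\mathbb P}(1)$. The Schur complement of $A_M(p)$ in $A^\perp$ is an operator $\Sigma=2p\cdot D+O_{\mathbb P}(1)$ on $\mathcal L$. On this space $(2p\cdot D)^{-1}=O_{\mathbb P}(1/k)$. Hence
\[
\Sigma^{-1}=(2p\cdot D)^{-1}+O_{\mathbb P}(k^{-2}),\qquad
(A^\perp)^{-1}=A_M(p)^{-1}P_M+(I-X)\Sigma^{-1}(I-X)^*,
\]
where $I-X$ maps $\mathcal L$ into $\mathcal L\oplus\mathcal H$.

Split $V=V_{\mathcal L}+P_MV$. Both parts are real, and $(I-X)^*V=V_{\mathcal L}+o_{\mathbb P}(1)$. Moreover $\ip{(2p\cdot D)^{-1}V_{\mathcal L}}{V_{\mathcal L}}=0$, because the terms with $m$ and $-m$ cancel. Lemma~\ref{lemhigh} now gives
\[
\|(A^\perp)^{-1}\|=O_{\mathbb P}(k),\quad\|(A^\perp)^{-1}V\|=o_{\mathbb P}(1),\quad\ip{(A^\perp)^{-1}V}{V}=o_{\mathbb P}(1/k).
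\]
For $a=1-(A^\perp)^{-1}V$, the function $(H_0(p)-|p|^2)a$ is the constant $-\ip{(A^\perp)^{-1}V}{V}$.

Fix $\gamma>0$. On a set of probability at least $1-\gamma$, we can therefore apply Lemma~\ref{lemiso} with $\la=|p|^2$, $\delta=c_\gamma/k$ and $\eps=o(\delta)$, and there $\|a-1\|=o(1)$ uniformly. We obtain a simple eigenvalue $E(p+\tau\theta)$ for $|\tau|\le c_1\delta/k$. It satisfies $E(p)=|p|^2+o(\delta)$ and has a normalized eigenfunction
\[
u=1+o(1)+O(k|\tau|/\delta).
\]
If $c_1$ is small, \eqref{vel} gives $\pa_\tau E\ge k$. So $E(p+\tau\theta)=|p|^2$ for some $\tau=o(\delta/k)$. The wave $\psi=e^{\I(p+\tau\theta)\cdot x}u$ is then regular, and $\|u-1\|=o(1)$. Since $w^2$ is summable, $\|w\psi-e_{r^2,\theta}\|=o(1)$.

Thus $\dist(e_{r^2,\theta},\mathcal N(r^2))\to0$ in probability. This distance is bounded by $\|w\|_2$, and the uniform distributions of $r$ and of $E=r^2$ are comparable. Transparency follows, and Theorem~\ref{thmC} applies.
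\end{proof}

Finally, consider a real trigonometric polynomial with $l>d$ basic frequencies,
\begin{equation}\label{qp}
V(x)=\sum_{n\in\Z^l,\ |n|\le n_0}V_n\,e^{\I(n_1\omega_1+\dots+n_l\omega_l)\cdot x},\qquad V_{-n}=\overline{V_n}.
\end{equation}

\begin{theorem}\label{thmqp}
Let $d\ge2$ and fix the coefficients $V_n$. For almost every $(\omega_1,\dots,\omega_l)\in[-\frac12,\frac12]^{dl}$, the potential \eqref{qp} is transparent. Hence the scattering matrix at high energies determines every real summable perturbation of $-\Delta+V$.
\end{theorem}

\begin{proof}
We use the following results of \cite{KPS1}, in the form given in \cite[\S\S2.1--2.3]{KPS2}. For almost all frequencies there are a measurable set $G\subset\R^d$ and solutions $\psi_p=e^{\I p\cdot x}(1+u_p)$ of $H_0\psi_p=\la(p)\psi_p$, $p\in G$, such that:
\begin{enumerate}
\item[(i)] $\|u_p\|_\infty\to0$ and $\la(p)-|p|^2\to0$ as $|p|\to\infty$;
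\item[(ii)] inequality \eqref{bessel} holds;
\item[(iii)] $\la$ extends to a $C^1$ function with $\nabla\la(p)=2p+o(|p|)$;
\item[(iv)] for large $E$, the level set $G_E$ is a radial graph over a set $\Theta(E)\subset\Sp$, and the measure of $\Sp\setminus\Theta(E)$ tends to zero as $E\to\infty$.
\end{enumerate}
By (ii) and (iii), Lemma~\ref{lemmember} applies outside a large ball. Radial projection maps sets of surface measure zero to null sets of the sphere. So for almost every large $E$ and almost every $\theta\in\Theta(E)$, the point $p\in G_E$ in direction $\theta$ satisfies $w\psi_p\in\mathcal N(E)$. By (i), $\|w\psi_p-e_{E,\theta}\|\to0$ uniformly in $\theta$ as $E\to\infty$. Together with (iv) this proves transparency, and Theorem~\ref{thmC} applies.
\end{proof}

\end{document}
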